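\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title[On self-similar flows and countable Lebesgue spectrum]
{On self-similar flows and Lebesgue spectrum of infinite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A probability preserving flow $(T_t)$ is \emph{totally self-similar} if it is isomorphic to $(T_{at})$ for every $a>0$. An ergodic flow with this property is known to have Lebesgue spectral type. Can its spectral multiplicity be finite? We prove that it cannot: the flow and all its non-trivial factors have countable Lebesgue spectrum. We deduce this from a general theorem on disjointness. If an ergodic flow has no countable Lebesgue component, then almost all its rescalings are disjoint from any given ergodic flow. This was known for flows with singular spectrum. Our hypothesis is the weakest spectral condition under which the conclusion holds.
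\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to find Lebesgue spectrum in a dynamical system is to compare a flow with its linear time changes. If all of them are isomorphic, the spectral type is invariant under dilations and is therefore Lebesgue. This argument does not determine the multiplicity, since the translation group in $L^2(\R)$ has simple spectrum and is unitarily equivalent to all its rescalings. In the classical examples the multiplicity is computed separately, from representation theory, entropy or smooth structure. We show that self-similarity alone makes it infinite. It is even enough that the rescalings of the flow, for a set of scales of positive measure, have non-trivial joinings with one fixed ergodic flow.

\subsection{Spectral multiplicity of flows}

Let $T=(T_t)_{t\in\R}$ be a measurable, measure preserving flow on a standard probability space $(X,\mu)$. Put $e(s)=e^{2\pi is}$. The operators $U_tf=f\circ T_t$ have a spectral resolution
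$$
U_t=\int_\R e(t\xi)\,d\Pi(\xi).
$$
We write $\sigma_f(\Delta)=\|\Pi(\Delta)f\|^2$ for the spectral measure of $f$. The absolutely continuous part of $U$ is described by its multiplicity function $M_T(\xi)\in\{0,1,\dots,\infty\}$, which is even and is defined Lebesgue almost everywhere.

\begin{defn}
The flow $T$ has a \emph{countable Lebesgue component} if $M_T=\infty$ almost everywhere. If moreover the spectrum in the space $L^2_0(X)$ of functions with zero mean is absolutely continuous, then $T$ has \emph{countable Lebesgue spectrum}. The same terms are used for automorphisms.
\end{defn}

Systems with singular spectrum and systems of finite spectral multiplicity, in particular those of finite rank, have no countable Lebesgue component. Lebesgue spectrum of finite multiplicity does occur. Mathew and Nadkarni \cite{MN} found an automorphism with a Lebesgue component of multiplicity two, and the recent preprint \cite{OAI} gives a diffeomorphism with simple Lebesgue spectrum.

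\subsection{Self-similar flows}

For $a\ne0$ let $T\circ a$ denote the \emph{rescaling} $(T_{at})_{t\in\R}$.

\begin{defn}
A flow $T$ is \emph{totally self-similar} if $T\circ a$ is isomorphic to $T$ for all $a>0$. We also put
$$
\cE(T)=\{t\neq0:\ \text{the automorphism $T_t$ is isomorphic to $T_1$}\}.
$$
\end{defn}

The set $\cE(T)$ is Borel \cite[Proposition 1.3]{DR}, and it contains $(0,\infty)$ if $T$ is totally self-similar. The isomorphisms in the definition are not required to form a group or to depend continuously on $a$. A systematic study of self-similarity was made by Fr\k{a}czek and Lema\'nczyk \cite{FL} and by Danilenko and Ryzhikov \cite{DR}.

The basic example is the horocycle flow. Parasyuk \cite{P} showed that it has countable Lebesgue spectrum, by the method of Gelfand and Fomin \cite{GF}, and Marcus \cite{M} that it is mixing of all orders. Multiple mixing is a consequence of self-similarity alone: Ryzhikov \cite{R91} proved it for every ergodic flow with $\cE(T)$ of positive measure. Of the spectral statement, only the part concerning the spectral type was known for general totally self-similar flows; see Katok and Thouvenot \cite[Proposition 1.23]{KT}. As far as we know, the question of multiplicity has remained open. The criterion for infinite multiplicity of Fayad, Forni and Kanigowski \cite{FFK} relies on estimates of correlations that are not available for an abstract flow.

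\subsection{Disjointness of rescalings}

\begin{defn}
A \emph{joining} of flows $T$ on $(X,\mu)$ and $R$ on $(Y,\nu)$ is a measure on $X\times Y$ that has marginals $\mu$, $\nu$ and is invariant under all $T_t\times R_t$. The flows are \emph{disjoint} \cite{F} if $\mu\times\nu$ is their only joining. Disjointness of automorphisms is defined in the same way.
\end{defn}

Ryzhikov observed that if $T$ has singular spectrum, then $T_a$ is spectrally disjoint from $T_1$ for almost every $a$ (see the introduction of \cite{DR}). He also proved that a mixing rank one flow $T$ is disjoint from $T\circ a$ for all $a>1$ \cite{R11}. Disjointness of rescalings is known as well for several classes of parabolic and surface flows \cite{KLU,BK,BU}. In the presence of a Lebesgue component no two rescalings are spectrally disjoint. Nevertheless, the spectrum can still force disjointness.

\begin{thm}\label{ThmA}
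Let $T$ be an ergodic flow with no countable Lebesgue component.
\begin{itemize}
\item[(i)] For every ergodic flow $R$, the flows $T\circ a$ and $R$ are disjoint for almost every $a\in\R$.
\item[(ii)] For every ergodic automorphism $S$, the automorphisms $T_a$ and $S$ are disjoint for almost every $a\in\R$.
\end{itemize}
\end{thm}

\begin{rem}
No weaker spectral hypothesis suffices. Suppose that an ergodic flow $T$ has a countable Lebesgue component, and let $R$ be a horocycle flow. Then $T\times R$ is ergodic and spectrally isomorphic to $T$, while $(T\times R)\circ a$ has $R$ as a factor for every $a>0$.
\end{rem}

\subsection{Flows with isomorphic elements. Main result}

\begin{thm}\label{ThmB}
Let $R$ be an ergodic flow such that $\cE(R)$ has positive Lebesgue measure, for example a totally self-similar flow.
\begin{itemize}
\item[(i)] The flow $R$ is disjoint from every ergodic flow with no countable Lebesgue component. The automorphism $R_1$ is disjoint from every ergodic automorphism with no countable Lebesgue component.
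\item[(ii)] Every non-trivial factor of $R$, and every non-trivial factor of $R_1$, has countable Lebesgue spectrum. In particular, so does $R$ unless it acts on a single point.
\end{itemize}
\end{thm}

The theorem applies, for instance, to the horocycle subgroup in any ergodic action of $SL_2(\R)$. The factors in (ii) need not be invariant under the diagonal subgroup.

\medskip
{\it Sketch of the proof.}
Everything follows from Theorem \ref{ThmA}(i). Suppose that $\lambda_a$ is a non-product ergodic joining of $T\circ a$ and $R$ for each $a$ in a set of positive measure. Consider the complex measures
\begin{equation}\label{EqAv}
\iint w(a,\tau)\,(T_\tau\times\Id)_*\lambda_a\,d\tau\,da,\qquad w\in L^1 .
\end{equation}
On the one hand, all of them are singular with respect to $\mu\times\nu$. Otherwise two typical orbits would be correlated along infinitely many affine changes of time, which a lemma on representations of the affine group excludes. On the other hand, if $M_T$ is bounded on a set $B$, then certain weights $w$ built from $B$ make \eqref{EqAv} absolutely continuous. These measures must vanish. From this we obtain a non-zero compactly supported function whose Fourier transform vanishes almost everywhere on $-B$. Hence $B$ is a null set.

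\section{Averaging over the scale}\label{SecAv}

\subsection{Families of joinings}\label{SecSetup}

From now until the proof of Theorem \ref{ThmA}(i) is complete, we assume that it fails for a pair $T$, $R$. By the compact model theorem \cite{V}, we may take $T$ and $R$ to be continuous flows on compact metric spaces. Put
$$
Z^a_t=T_{at}\times R_t,\qquad
\cA_{a,L}\Psi=\frac1L\int_0^L\Psi\circ Z^a_t\,dt .
$$
For a bounded Borel function $\varphi$ let $\varphi(U)=\int\varphi\,d\Pi$, and use the same notation for the operators $V_tg=g\circ R_t$. Our Fourier transform is $\hat h(\xi)=\int h(t)e(t\xi)\,dt$, so that $\hat h(U)f=\int h(t)\,f\circ T_t\,dt$.

If two ergodic flows are not disjoint, then by ergodic decomposition they have a non-product ergodic joining. The pairs $(a,\lambda)$ in which $\lambda$ is such a joining of $T\circ a$ and $R$ form a Borel set. Indeed, ergodicity means that $\cA_{a,n}\Psi\to\int\Psi\,d\lambda$ in $L^2(\lambda)$ for all $\Psi$ in a countable dense subset of $C(X\times Y)$. The projection of this Borel set to the $a$-axis is Lebesgue measurable and admits a Lebesgue measurable selection \cite[Theorems 18.1 and 21.10]{K}. After replacing $T$ by a rescaling, we obtain a Borel set $A\subset[1,2]$ of positive measure and a Borel family $(\lambda_a)_{a\in A}$ of non-product ergodic joinings of $T\circ a$ and $R$. The measures
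$$
\lambda_{a,\tau}=(T_\tau\times\Id)_*\lambda_a,\qquad\tau\in\R,
$$
are also invariant and ergodic for $Z^a$.

Consider functions $f=\hat h_0(U)f_0$, where $f_0\in C(X)$ is real and $\hat h_0\in C_c^\infty(\R\setminus\{0\})$ is real and even. Such an $f$ is real and continuous, and $t\mapsto f\circ T_t$ is a smooth map into $C(X)$. Since $T$ is ergodic, countably many of these functions are dense in the real space $L^2_0(X)$. So, after shrinking $A$, we can fix one such $f$, a real $g\in C(Y)$ and $c>0$ for which the bounded real functions
$$
r_a(\tau)=\int f\otimes g\;d\lambda_{a,\tau}
$$
satisfy
\begin{equation}\label{EqC}
|r_a(0)|\ge c\qquad(a\in A).
\end{equation}

Let $N$ be a Lebesgue null Borel set carrying the singular part of the spectral type of $U$. Since $M_T$ is even and is finite on a set of positive measure, there are integers $m\ge1$, $D\ge2$ and a Borel set $B\subset[2/D,D]\setminus N$ of positive measure on which $M_T\le m$. Thus
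\begin{equation}\label{EqB}
\Pi(B)L^2(X)\cong\bigoplus_{i=1}^mL^2(B_i,d\xi),\qquad B_i\subset B,
\end{equation}
with $U_t$ acting as multiplication by $e(t\xi)$. Some or all of the sets $B_i$ may be empty. We take $D$ so large that $\hat h_0$ vanishes on $(-2/D,2/D)$.

\subsection{Preliminary lemmas}

Write $(v,w)=\int vw\,d\nu$ for the bilinear pairing on $L^2(Y)$. Define contractions $J_a\colon L^2(X)\to L^2(Y)$ by $(J_av,w)=\int v\otimes w\,d\lambda_a$. Then $J_aU_{at}=V_tJ_a$, and hence
\begin{equation}\label{EqInt}
J_a\varphi(U)=\varphi_a(V)J_a,\qquad\text{where }\varphi_a(\eta)=\varphi(\eta/a).
\end{equation}
The following three lemmas use only this relation. When the $J_a$ form a group of dilations, they are forms of the classical square integrability of representations of the affine group (cf.\ \cite{DM}).

\begin{lem}\label{LemSm}
Let $w\in L^2(Y)$, and let $\varphi\in L^2(\R)$ be a bounded Borel function vanishing on $(-1/D,1/D)$. Put $s(a)=\|\bar\varphi_a(V)\bar w\|$. Then for all $v\in L^2(X)$ and $a\in A$
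$$
|(J_a\varphi(U)v,w)|\le s(a)\|v\|,\qquad\text{and}\qquad
\int_1^2s(a)^2\,da\le2D\,\|\varphi\|_{L^2(\R)}^2\|w\|^2 .
$$
\end{lem}

\begin{proof}
The first inequality follows from \eqref{EqInt}. We have $s(a)^2=\int|\varphi(\eta/a)|^2\,d\sigma_{\bar w}(\eta)$, and the point $\eta=0$ contributes nothing. For $\eta\ne0$ the substitution $\xi=\eta/a$ gives
$$
\int_1^2|\varphi(\eta/a)|^2\,da\le2\int|\varphi(\xi)|^2\frac{d\xi}{|\xi|}\le2D\|\varphi\|_{L^2(\R)}^2 .\qedhere
$$
\end{proof}

The function $r_a$ is the Fourier transform of the complex measure $\rho_a(\Delta)=(J_a\Pi(\Delta)f,g)$.

\begin{lem}\label{LemL2}
We have $\int_A\int_\R|r_a(\tau)|^2\,d\tau\,da<\infty$.
\end{lem}

\begin{proof}
Let $0<\eps<1/(2D)$ and $\Delta_\xi=[\xi-\eps,\xi+\eps]$. Either $\Pi(\Delta_\xi)f=0$, or $\Delta_\xi$ is disjoint from $(-1/D,1/D)$. In the second case we apply Lemma \ref{LemSm} with $\varphi=1_{\Delta_\xi}$ and $v=\Pi(\Delta_\xi)f$. In both cases
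$$
\int_A|\rho_a(\Delta_\xi)|^2\,da\le4D\eps\,\sigma_f(\Delta_\xi)\|g\|^2 .
$$
Divide by $(2\eps)^2$ and integrate in $\xi$. By Plancherel's theorem,
$$
\int_A\int_\R|r_a(\tau)|^2\Bigl(\frac{\sin2\pi\eps\tau}{2\pi\eps\tau}\Bigr)^2d\tau\,da\le2D\|f\|^2\|g\|^2 .
$$
Now let $\eps\to0$ and use Fatou's lemma.
\end{proof}

We remove a null set from $A$ so that $r_a\in L^2(\R)$ for all $a\in A$. Then every $\rho_a$ is absolutely continuous, and $r_a(\tau)\to0$ as $|\tau|\to\infty$.

\begin{lem}\label{LemHS}
For every bounded Borel function $\chi$ on $A$, the operator $Q=\int_A\chi(a)J_a\Pi(B)\,da$ is Hilbert--Schmidt, and
$$
\|Q\|_{\HS}^2\le8m(1+\log D)\int_A|\chi(a)|^2\,da .
$$
\end{lem}

\begin{proof}
Let $\eps=2^{-j}$ with $j\ge0$, and let $\Delta_n=[e^{n\eps},e^{(n+1)\eps})$, $n\in\Z$. In the model \eqref{EqB}, let $v_{i,n}$ be the normalized indicator of $B_i\cap\Delta_n$ in the $i$-th summand, whenever this set has positive measure. These vectors are orthonormal, and there are at most $2m(1+\log D)/\eps$ of them.

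By \eqref{EqInt}, the spectral measure of $J_av_{i,n}$ is concentrated on $a\Delta_n$. So $J_av_{i,n}\perp J_{a'}v_{i,n}$ when $|\log(a/a')|\ge\eps$, and therefore
$$
\|Qv_{i,n}\|^2\le\iint_{|\log(a/a')|<\eps}|\chi(a)\chi(a')|\,da\,da'\le4\eps\int_A|\chi|^2 .
$$
Summing, we get the stated bound for $QP_j$, where $P_j$ is the projection onto the span of the $v_{i,n}$. As $j\to\infty$, the projections $P_j$ increase to $\Pi(B)$.
\end{proof}

\section{Absolute continuity of averaged joinings}

\subsection{Outline of the method}

If $B$ were an interval, we could insert a smooth cutoff in Lemma \ref{LemHS} and conclude at once that a measure of the form \eqref{EqAv} has a square integrable density. For a general Borel set this fails, because the function
\begin{equation}\label{EqBeta}
\beta(\tau)=\int_Be(-\tau\xi)\,d\xi
\end{equation}
belongs to $L^2(\R)$ but not to $L^1(\R)$. To repair this we use multiplication of functions. We replace a test function by its average along $Z^a$ over a long time $L$, and multiply by the $k$-th power of the same average of $f\otimes g$. In the limit this turns $\beta$ into the integrable weight $\beta r_a^k$. The new test function varies with $a$ on the scale $1/L$, which costs a factor $\sqrt L$ in Lemma \ref{LemHS}. But its norm in $L^2(\mu\times\nu)$ is on average of order $1/\sqrt L$, and the two factors cancel.

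\subsection{Main estimate}

Fix a Schwartz function $h$ with $\hat h\in C_c^\infty(\R\setminus\{0\})$ and $\hat h=1$ on the support of $\hat h_0$. Put
$$
H\Psi(x,y)=\int h(s)\Psi(T_sx,y)\,ds .
$$
Since $h*h_0=h_0$, we have $H(f\otimes g)=f\otimes g$.

\begin{lem}\label{LemMain}
Let $k\ge1$, and let $\chi$ be a Borel function on $A$ with $|\chi|\le1$. Define a finite complex measure $\kappa$ on $X\times Y$ by
\begin{equation}\label{EqKappa}
\int\Psi\,d\kappa=\int_A\chi(a)\int_\R\beta(\tau)\,r_a(\tau)^k\int H\Psi\,d\lambda_{a,\tau}\;d\tau\,da .
\end{equation}
Then $\kappa$ is absolutely continuous with respect to $\mu\times\nu$.
\end{lem}

\begin{proof}
The integral converges absolutely by Lemma \ref{LemL2}. It suffices to prove
\begin{equation}\label{EqGoal}
\Bigl|\int\Psi\,d\kappa\Bigr|\le C\|\Psi\|_2
\end{equation}
for finite sums $\Psi$ of products $v\otimes w$ with $v\in C(X)$ and $w\in C(Y)$, since these sums are dense in $C(X\times Y)$. In this proof $\|\cdot\|_2$ is the norm of $L^2(\mu\times\nu)$, and constants $C$ depend neither on $\Psi$ nor on the integer $L\ge1$ used below.

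Let $\cN\subset L^2(\mu\times\nu)$ be the space of kernels of trace class operators, with the trace norm. Every bounded operator $P\colon L^2(X)\to L^2(Y)$ defines a continuous functional $[P,\cdot\,]$ on $\cN$ with $[P,v\otimes w]=(Pv,w)$. If $P$ is Hilbert--Schmidt, then $|[P,\Phi]|\le\|P\|_{\HS}\|\Phi\|_2$. Put
$$
\Phi_a=\Phi_{a,L}=(\cA_{a,L}H\Psi)\cdot\bigl(\cA_{a,L}(f\otimes g)\bigr)^k,\qquad a\in[1,2].
$$
Writing $H\Psi=\sum_if_i\otimes g_i$, where the $f_i$ are smooth along the flow, we have
\begin{equation}\label{EqPhi}
\Phi_a=\sum_i\frac1{L^{k+1}}\int_{[0,L]^{k+1}}
\Bigl(U_{at_0}f_i\prod_{j=1}^kU_{at_j}f\Bigr)\otimes
\Bigl(V_{t_0}g_i\prod_{j=1}^kV_{t_j}g\Bigr)\,dt_0\cdots dt_k .
\end{equation}
Thus $a\mapsto\Phi_a$ is a $C^1$ map into $\cN$. For bounded Borel $\varphi$ let
$$
\ell_L(\varphi)=\int_A\chi(a)\,[J_a\varphi(U),\Phi_a]\,da .
$$
We shall show that $\ell_L(1_B)\to\int\Psi\,d\kappa$ and that $|\ell_L(1_B)|\le C\|\Psi\|_2$.

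\smallskip
{\it Step 1: the limit.}
In \eqref{EqPhi} both tensor factors are bounded uniformly in $a$, $L$ and the $t_j$, and the second factor does not depend on $a$. By Lemma \ref{LemSm},
\begin{equation}\label{EqUnif}
|\ell_L(\varphi)|\le C_\Psi\|\varphi\|_{L^2(\R)}
\end{equation}
whenever $\varphi$ vanishes on $(-1/D,1/D)$, with $C_\Psi$ independent of $L$.

Let $\varphi=\hat\psi\in C_c^\infty(1/D,\infty)$. Then
$$
\ell_L(\varphi)=\int_A\chi(a)\int_\R\psi(\tau)\int\Phi_{a,L}\,d\lambda_{a,\tau}\;d\tau\,da .
$$
Apply the ergodic theorem to $\lambda_{a,\tau}$, and then dominated convergence. We get $\ell_L(\varphi)\to\int\psi(\tau)z(\tau)\,d\tau$, where
$$
z(\tau)=\int_A\chi(a)\,r_a(\tau)^k\int H\Psi\,d\lambda_{a,\tau}\;da .
$$
By Lemma \ref{LemL2}, $z\in L^2(\R)$. We can choose $\varphi$ arbitrarily close to $1_B$ in $L^2(\R)$, and then $\psi$ is equally close to $\beta$. Applying \eqref{EqUnif} to $\varphi-1_B$, we obtain
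$$
\lim_{L\to\infty}\ell_L(1_B)=\int\beta(\tau)z(\tau)\,d\tau=\int\Psi\,d\kappa .
$$

{\it Step 2: use of finite multiplicity.}
Divide $[1,2]$ into $L$ equal intervals, and let $I=[a_0,a_1]$ be one of them. For $a\in I$ put
$$
Q_a=\int_{A\cap[a_0,a]}\chi(a')J_{a'}\Pi(B)\,da' .
$$
By Lemma \ref{LemHS}, $\|Q_a\|_{\HS}\le CL^{-1/2}$. Integration by parts gives
$$
\int_{A\cap I}\chi(a)[J_a\Pi(B),\Phi_a]\,da=[Q_{a_1},\Phi_{a_1}]-\int_I[Q_a,\partial_a\Phi_a]\,da .
$$
Also $\|\Phi_{a_1}\|_2\le\int_I(L\|\Phi_a\|_2+\|\partial_a\Phi_a\|_2)\,da$. Summing over $I$, we find
\begin{equation}\label{EqStep2}
|\ell_L(1_B)|\le C\sqrt L\int_1^2\bigl(\|\Phi_a\|_2+L^{-1}\|\partial_a\Phi_a\|_2\bigr)\,da .
\end{equation}

{\it Step 3: the norm of the test function.}
We have the pointwise bounds $|\cA_{a,L}(f\otimes g)|\le C$ and $|\partial_a\cA_{a,L}(f\otimes g)|\le CL$. Hence the integrand in \eqref{EqStep2} is at most
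$$
C\bigl(\|\cA_{a,L}H\Psi\|_2+\|L^{-1}\partial_a\cA_{a,L}H\Psi\|_2\bigr).
$$
Each of these two functions has the form
$$
\Xi_a=\int_0^1p(s)\,(H_1\Psi)\circ Z^a_{Ls}\,ds,
$$
where $H_1$ is defined as $H$ is, with a function $h_1$ in place of $h$. For the first one $p(s)=1$ and $h_1=h$. For the second one $p(s)=s$ and $h_1=-h'$. Extend $p$ by zero outside $[0,1]$. Let $\sigma_\Psi$ be the spectral measure of $\Psi$ for the $\R^2$-action $(T_s\times R_t)$ on $(X\times Y,\mu\times\nu)$. Then
$$
\|\Xi_a\|_2^2=\int|\hat h_1(\xi)|^2\,\bigl|\hat p\bigl(L(a\xi+\eta)\bigr)\bigr|^2\,d\sigma_\Psi(\xi,\eta).
$$
For $\xi\neq0$, Plancherel's theorem gives $\int_\R|\hat p(L(a\xi+\eta))|^2\,da\le1/(L|\xi|)$. Since $\hat h_1$ is bounded and vanishes near zero,
$$
\int_1^2\|\Xi_a\|_2^2\,da\le CL^{-1}\|\Psi\|_2^2 .
$$
By \eqref{EqStep2} and the Cauchy--Schwarz inequality, $|\ell_L(1_B)|\le C\|\Psi\|_2$. Together with Step 1 this proves \eqref{EqGoal}.
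\end{proof}

\section{Singularity of averaged joinings and the spectrum of self-similar flows}

\subsection{Preliminary lemmas}

Let $\mathrm{Aff}$ be the group of maps $t\mapsto at+\tau$ with $a>0$. The next lemma is a statement of Howe--Moore type \cite{HM} in which no continuity is assumed. It has a combinatorial analogue in Elekes' theorem that many rich lines in a Cartesian grid include many parallel or many concurrent ones \cite{E}.

\begin{lem}\label{LemAff}
Let $\pi$ be a unitary representation of $\mathrm{Aff}$, regarded as a discrete group. Let $F$ be a vector such that $\langle\pi(t\mapsto t+\tau)F,F\rangle\to0$ as $|\tau|\to\infty$. Suppose that $\gamma_n(t)=a_nt+\tau_n$, where $a_n\in[1/2,2]$ and $|\tau_n|\to\infty$. Then $\pi(\gamma_n)F\to0$ weakly.
\end{lem}

\begin{proof}
We may assume $\|F\|=1$. Suppose that the conclusion fails. The orbit of $F$ under the group generated by the $\gamma_n$ spans a separable subspace. Passing to a subsequence, we may assume that on this subspace $\pi(\gamma_n)\to W$ in the weak operator topology, with $WF\ne0$.

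By hypothesis the translates of $F$ tend weakly to zero. If $a_n=a_{n_0}$ for infinitely many $n$, then for these $n$ the maps $\gamma_{n_0}^{-1}\gamma_n$ are translations tending to infinity, and so $WF=0$. Therefore, passing to a further subsequence, we may assume that $a_n\to a_\infty$ and that $\theta_n=\log(a_n/a_\infty)$ satisfies
\begin{equation}\label{EqDiss}
0<|\theta_{n+1}|\le|\theta_n|/3 .
\end{equation}

Fix $k$. For $n_1<n_2<\dots<n_{2k}$ and $1\le j\le k$ put $\delta_j=\gamma_{n_{2j-1}}^{-1}\gamma_{n_{2j}}$. Thus $\delta_j(t)=b_jt+c_j$ with
$$
b_j=\frac{a_{n_{2j}}}{a_{n_{2j-1}}}\in[1/4,4],\qquad
c_j=\frac{\tau_{n_{2j}}-\tau_{n_{2j-1}}}{a_{n_{2j-1}}} .
$$
By \eqref{EqDiss}, the products $b_P=\prod_{j\in P}b_j$, for $P\subset\{1,\dots,k\}$, are pairwise distinct. For a permutation $\omega$ of $\{1,\dots,k\}$ let $\delta_\omega=\delta_{\omega(1)}\circ\dots\circ\delta_{\omega(k)}$. Let $P_\omega(j)$ be the set of indices standing to the left of $j$ in this product. Then
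$$
\delta_\omega(t)=b_1\cdots b_k\,t+\sum_{j=1}^kb_{P_\omega(j)}c_j .
$$

We take iterated limits: first $n_{2k}\to\infty$, then $n_{2k-1}\to\infty$, and so on down to $n_1$. Each $n_i$ occurs exactly once in $\delta_\omega$. In the weak operator topology, multiplication is separately continuous and taking adjoints is continuous. Hence, for every $\omega$, the iterated limit of $\langle\pi(\delta_\omega)F,F\rangle$ is $\langle(W^*W)^kF,F\rangle$.

Let $\omega\ne\omega'$. Then $\delta_{\omega'}^{-1}\delta_\omega$ is the translation by
\begin{equation}\label{EqTr}
\frac1{b_1\cdots b_k}\sum_{j=1}^k\bigl(b_{P_\omega(j)}-b_{P_{\omega'}(j)}\bigr)c_j .
\end{equation}
Let $l$ be the largest index with $P_\omega(l)\ne P_{\omega'}(l)$. The terms with $j>l$ in \eqref{EqTr} vanish. Moreover, each $j>l$ stands on the same side of $l$ in both products, because $P_\omega(j)=P_{\omega'}(j)$. So $P_\omega(l)$ and $P_{\omega'}(l)$ differ only in indices smaller than $l$. It follows that the absolute value of \eqref{EqTr} is at least
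$$
4^{-k}\Bigl(4^{-k}d\,|c_l|-4^k\sum_{j<l}|c_j|\Bigr),
$$
where $d>0$ is the least distance between two distinct products $b_P$ with $P\subset\{1,\dots,l-1\}$. This bound does not depend on $n_{2l+1},\dots,n_{2k}$. It tends to infinity as $n_{2l}\to\infty$ with $n_1,\dots,n_{2l-1}$ fixed. Hence the iterated upper limit of $|\langle\pi(\delta_\omega)F,\pi(\delta_{\omega'})F\rangle|$ is zero.

Now pass to the limit in the inequality
$$
\Bigl|\sum_\omega\langle\pi(\delta_\omega)F,F\rangle\Bigr|^2\le
k!+\sum_{\omega\ne\omega'}|\langle\pi(\delta_\omega)F,\pi(\delta_{\omega'})F\rangle| .
$$
Using also Jensen's inequality, we get
$$
\|WF\|^{2k}\le\langle(W^*W)^kF,F\rangle\le(k!)^{-1/2}.
$$
Since $k$ is arbitrary, $WF=0$, a contradiction.
\end{proof}

We return to the setting of Section \ref{SecAv}.

\begin{lem}\label{LemSing}
There is a Borel set $G_*\subset X\times Y$ such that $(\mu\times\nu)(G_*)=0$ and $\lambda_{a,\tau}(G_*)=1$ for all $a\in A$ and $\tau\in\R$.
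\end{lem}

\begin{proof}
Call a pair $(x,y)$ \emph{$a$-generic} if $\cA_{a,L}\Psi(x,y)\to\int\Psi\,d\lambda_a$ as $L\to\infty$, for every $\Psi\in C(X\times Y)$. Let $G_M$ be the set of $(x,y)$ such that $(T_{-\tau}x,y)$ is $a$-generic for some $a\in A$ and some $|\tau|\le M$. This set is a projection of a Borel set, so it is universally measurable. By the ergodic theorem, $\lambda_{a,\tau}(G_M)=1$ for $|\tau|\le M$. It therefore suffices to show that $(\mu\times\nu)(G_M)=0$ for every $M$.

Suppose not. By the Poincar\'e recurrence theorem for $T_1\times\Id$, there are a pair $(x,y)$, real numbers $\tau_n\to\infty$ and $a_n\in A$ such that $(T_{\tau_n}x,y)$ is $a_n$-generic. In particular the forward orbit of $x$ is equidistributed with respect to $\mu$.

Choose a dilation invariant mean $\operatorname{LIM}$ on the bounded functions of $L\in(0,\infty)$ that extends the limit as $L\to\infty$. It exists by the Markov--Kakutani theorem. On bounded Borel functions on $\R$ consider the semi-inner product
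$$
\langle F_1,F_2\rangle=\operatorname{LIM}\frac1L\int_0^LF_1(t)\overline{F_2(t)}\,dt .
$$
It is invariant under translations and dilations. So $\pi(\gamma)F=F\circ\gamma^{-1}$ is a unitary representation of the discrete group $\mathrm{Aff}$ on the associated Hilbert space $\mathcal H$.

For $v\in C(X)$ put $(\Theta v)(t)=v(T_tx)$. By equidistribution, $\Theta$ extends to an isometry $L^2(X)\to\mathcal H$ that carries the operators $U_\tau$ to translations. Put $g_y(t)=g(R_ty)$ and $\gamma_n(t)=a_nt+\tau_n$. Since $(T_{\tau_n}x,y)$ is $a_n$-generic,
$$
\langle\pi(\gamma_n^{-1})\Theta v,g_y\rangle=(J_{a_n}v,g)
$$
for $v\in C(X)$, and hence for all $v\in L^2(X)$.

Take $v=\Pi(\R\setminus N)f$. Its spectral measure is absolutely continuous, so $F=\Theta v$ satisfies the hypothesis of Lemma \ref{LemAff} by the Riemann--Lebesgue lemma. Applying that lemma to the maps $\gamma_n^{-1}$, we see that the left side tends to zero. But $\rho_{a_n}$ is absolutely continuous, so the right side equals $\rho_{a_n}(\R\setminus N)=r_{a_n}(0)$. This contradicts \eqref{EqC}.
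\end{proof}

The last lemma is standard and is independent of the standing assumption. The \emph{suspension} of an automorphism $S$ of $(Y,\nu)$ is the flow $\tilde S_t(y,u)=(S^{\lfloor u+t\rfloor}y,\{u+t\})$ on $Y\times[0,1)$. It is ergodic if $S$ is.

\begin{lem}\label{LemSusp}
If a flow $T$ is disjoint from $\tilde S$, then $T_1$ is disjoint from $S$. If $S$ has no countable Lebesgue component, then neither has $\tilde S$.
\end{lem}

\begin{proof}
Let $\lambda$ be a joining of $T_1$ and $S$. Then
$$
\int_0^1\bigl((T_u\times\Id)_*\lambda\bigr)\times\delta_u\,du
$$
is a joining of $T$ and $\tilde S$, where $\delta_u$ is the unit mass at $u$. If it is the product measure, then $(T_u\times\Id)_*\lambda=\mu\times\nu$ for almost every $u$, and so $\lambda=\mu\times\nu$.

The Koopman representation of $\tilde S$ is induced from that of $S$. Hence $M_{\tilde S}(\xi)$ equals the multiplicity of the absolutely continuous spectrum of $S$ at $e(\xi)$, for almost every $\xi$.
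\end{proof}

\subsection{Disjointness and spectral multiplicity of self-similar flows}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Suppose that (i) fails, and keep the notation of Section \ref{SecAv}. The measure $\kappa$ in \eqref{EqKappa} is an absolutely convergent integral of the measures $\lambda_{a,\tau}$. So it is concentrated on the null set $G_*$ of Lemma \ref{LemSing}. By Lemma \ref{LemMain} it is absolutely continuous. Hence $\kappa=0$. Take $\Psi=f\otimes g$ in \eqref{EqKappa}. Since $\chi$ is arbitrary,
$$
\int_\R\beta(\tau)\,r_a(\tau)^{k+1}\,d\tau=0\qquad\text{for all $k\ge1$ and almost every $a\in A$.}
$$
Every Borel subset of $B$ also satisfies \eqref{EqB}. Thus the same conclusion holds when $B$ is replaced in \eqref{EqBeta} by $B\cap I$, where $I$ is any interval with rational endpoints.

Fix $a\in A$ for which all these countably many identities hold, and write $r=r_a$. For $k\ge2$ the function $r^k$ is integrable, and
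$$
\int_{B\cap I}\widehat{r^k}(-\xi)\,d\xi=0
$$
for every such $I$. So there is a set $B_0\subset-B$ of positive measure on which $\widehat{r^k}$ vanishes for all $k\ge2$.

Let $q(s)=\max(|s|-c/2,0)$. The function $r$ is real and bounded, and $r^2\in L^1(\R)$. By the Weierstrass theorem, $u=r^2\cdot(q\circ r)$ is a limit in $L^1(\R)$ of linear combinations of the functions $r^k$, $k\ge2$. Hence $\hat u=0$ on $B_0$. Since $r$ tends to zero at infinity, $u$ has compact support and $\hat u$ is entire. It follows that $u=0$. But $u$ is continuous, and $u(0)>0$ by \eqref{EqC}. This contradiction proves (i).

For (ii), apply (i) with $R=\tilde S$, and then apply Lemma \ref{LemSusp} to the flow $T\circ a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
We first recall why the spectrum of $R$ in $L^2_0$ is absolutely continuous. Let $\sigma$ be the singular part of its maximal spectral type there. By ergodicity $\sigma(\{0\})=0$. For $t\ne0$, the image of $\sigma$ under $\xi\mapsto t\xi\bmod1$ is the singular part of the spectral type of $R_t$ in $L^2_0$. So there is a Lebesgue null Borel set $N'\subset\R/\Z$ that carries these images for all $t\in\cE(R)$. By Fubini's theorem,
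$$
\int_{\cE(R)}\sigma(\R)\,dt=\int_\R\operatorname{Leb}\{t\in\cE(R):\ t\xi\bmod1\in N'\}\,d\sigma(\xi)=0 .
$$
Thus $\sigma=0$. In particular $R_1$ is mixing.

(i) Let $T$ be an ergodic flow with no countable Lebesgue component. By Theorem \ref{ThmA}(ii), there is $t\in\cE(R)$ such that $T_t$ is disjoint from $R_1$, and hence from $R_t$. Every joining of the flows $T$ and $R$ is a joining of $T_t$ and $R_t$. So $T$ and $R$ are disjoint.

If $S$ is an ergodic automorphism with no countable Lebesgue component, we apply this to $T=\tilde S$. By Lemma \ref{LemSusp}, $R_1$ is disjoint from $S$.

(ii) A non-trivial factor of $R$ or of $R_1$ is ergodic and is not disjoint from the system itself. By (i) it has a countable Lebesgue component. Its spectrum in $L^2_0$ is absolutely continuous because $\sigma=0$. Therefore it has countable Lebesgue spectrum.
\end{proof}

\end{document}
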